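\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cL{{\cal L}}
\def\cX{{\cal X}}
\def\Im{{\rm Im}\,}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{SU($N$) Fermi liquid at finite temperature beyond second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the non-analytic temperature dependence of the thermodynamic potential of a dilute SU($N$) Fermi gas to third order in the scattering length $a$. At this order the known $T^4\ln T$ term is accompanied by $T^4\ln^2T$, and we obtain both coefficients in closed form for every $N$. At $k_\mu a=T/\mu=0.1$ they reduce the second order logarithm by $9\%$, $49\%$ and $90\%$ for $N=2$, $6$ and $10$. We also expand the second order term to all orders in $T$, and find the two leading logarithms of the particle-particle ladder at every order in $a$.
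\end{abstract}

\maketitle

\section{Introduction}

The Sommerfeld expansion makes the thermodynamic potential $\Omega$ of an ideal Fermi gas a series in $T^2$. Interactions destroy this structure. In three dimensions they generate a term $T^4\ln T$, and hence $T^3\ln T$ in the specific heat.

This logarithm was first discussed for metals and for liquid $^3$He. Pethick and Carneiro \cite{PC} expressed its coefficient through quasiparticle scattering amplitudes. Chubukov, Maslov and Millis \cite{CMM} separated it into a backscattering part and a part due to three particle-hole pairs. The backscattering amplitude, however, has a logarithm of its own, from the Cooper channel. Aleiner and Efetov \cite{AE} summed the leading logarithms in the spin sector, in three dimensions as well as in two. Chubukov and Maslov \cite{CM} showed in two dimensions that the charge sector is also affected. A second power of $\ln T$ at third order is therefore expected. These arguments do not fix the single logarithm that accompanies it, and at accessible temperatures the two are comparable.

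Cheng and Yip \cite{CY} proposed to test the theory with $^{173}$Yb and $^{87}$Sr, whose interactions are known and whose number of components $N_c$ can be varied. They evaluated $\Omega$ numerically to second order in $a$, confirmed the $T^4\ln T$ term, and fitted the $T^4$ coefficient. How and Yip \cite{HY} treated the second order analytically, including the crossover to an effective magnetic field. For two components, Grocholski and Chankowski \cite{GC} derived the third order free energy at finite $T$ in a form meant for numerical evaluation.

In this paper we determine all non-analytic terms of order $a^3T^4$, for any $N_c$. The result is Eq.~(\ref{main}). To our knowledge it has not been given before, and neither have the all-order formulas (\ref{all}) and (\ref{ladder}). We claim no priority for the second order terms up to $T^4$, which we rederive along the way. All statements concern the coefficients of the perturbation series, and all are derived analytically.

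\section{The Thermodynamic Potential $\Omega(\mu,T)$}

The $N_c$ components share one chemical potential $\mu>0$ and interact through the contact coupling $4\pi a/M$. We set $k_\mu=\sqrt{2M\mu}$, $x=k_\mu a$ and $t=T/\mu$, and measure momenta in $k_\mu$ and energies in $\mu$. Extending the notation of Ref.~\cite{CY}, we write
\begin{align}
\Omega&=VN_c\frac{k_\mu^3}{6\pi^2}\,\mu\,
\Big\{\omega_0+x(N_c-1)\omega_1+x^2(N_c-1)\big[\omega_{2a}+(N_c-1)\omega_{2b}\big]+x^3\tilde\omega_3+\dots\Big\},\label{Om}\\
\tilde\omega_3&=(N_c-1)\big[\omega_{3a}+(N_c-3)\omega_{3b}+(N_c-1)\omega_{3c}+(N_c-1)^2\omega_{3d}\big].\label{o3}
\end{align}
The terms $\omega_0,\omega_1,\omega_{2b},\omega_{3d}$ form the Hartree-Fock series. They are built from the ideal gas pressure and its $\mu$ derivatives, so they expand in $t^2$. An effective range or a $p$-wave scattering volume would enter at order $k_\mu^3$ only through first order diagrams, which also expand in $t^2$.

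The other third order diagrams are the ladder $\omega_{3a}$, the ring $\omega_{3b}$ \cite{HF,GC}, and a Hartree insertion $\omega_{3c}$ in the second order diagram. Let $f_k$ be the Fermi function, $\int_{\vec k}=\int d^3k/(2\pi)^3$ and $\sum_Q=t\sum_{\omega_m}\int_{\vec q}$. The particle-particle and particle-hole bubbles, divided by the density of states, are
\be
\cL=4\pi^2\int_{\vec k}\left[\frac{1-f_{\vec q/2+\vec k}-f_{\vec q/2-\vec k}}{2k^2+q^2/2-2-\omega}-\frac1{2k^2}\right],\qquad
\cX=4\pi^2\int_{\vec k}\frac{f_{\vec k}-f_{\vec k+\vec q}}{(\vec k+\vec q)^2-k^2-\omega}.
\ee
With $\lambda=2x/\pi$, the ladders contribute $\frac12N_c(N_c-1)\sum_Q\ln(1+\lambda\cL)$ to $\Omega/V$. From third order on, the rings contribute $\frac12\sum_Q[\ln(1+(N_c-1)\lambda\cX)+(N_c^2-1)\ln(1-\lambda\cX)]$. The Hartree insertion shifts $\mu$ by $-4(N_c-1)x\nu_0/3\pi$, where $\nu_0=1+\pi^2t^2/8+\dots$ is the ideal density relative to its $T=0$ value. Hence
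\be
\omega_{2a}=-6\sum_Q\cL^2,\quad
\omega_{3a}=\frac8\pi\sum_Q\cL^3,\quad
\omega_{3b}=\frac8\pi\sum_Q\cX^3,\quad
\omega_{3c}=-\frac{4\nu_0}{3\pi}\Big(\frac72-t\partial_t\Big)\omega_{2a}.\label{defs}
\ee

We write $Y\doteq Z$ if $Y-Z$ is a polynomial in $t^2$ up to an error $O(t^{5-\delta})$ for every $\delta>0$. Our main result is
\be
\boxed{\;\tilde\omega_3\doteq(N_c-1)\,t^4\left\{-\frac\pi5\ln^2t+\left[\frac{2\pi}5\,b+(N_c-3)\Big(\frac{3\pi}{10}+\frac{\pi^3}{120}\Big)-(N_c-1)\frac\pi{15}\right]\ln t\right\}\;}\label{main}
\ee
where, with $\gamma$ Euler's constant,
\be
b=2\ln2+\gamma-\frac{\zeta'(4)}{\zeta(4)}-\frac7{12}-\frac{11\pi^2}{144}\approx0.6899 .\label{b}
\ee
We derive it diagram by diagram, beginning with the second order.

\subsection*{Second order and Hartree insertion}

A Fermi function is a step function averaged over its threshold \cite{Maldague}:
\[
f_k=\av{\theta(1+\varepsilon-k^2)},\qquad \varepsilon\ \text{having the density}\ \frac1{4t\cosh^2(\varepsilon/2t)} .
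\]
On smooth functions this average acts as the Sommerfeld operator $\hat s(\partial)=\pi t\partial/\sin\pi t\partial$. In Appendix~\ref{A} we use it to obtain the complete asymptotic series
\be
\omega_{2a}\sim\frac6{\pi^2}\Big[\hat s(\partial_1)\hat s(\partial_2)\hat s(\partial_3)W_r
-\sum_{j\ge2}(2j-1)\zeta(2j)\,t^{2j}(\ln t+\eta_j)\,\hat s(\partial_\mu)\,\partial_\mu^{2j-3}\sqrt\mu\,\Big]_{\mu_i=\mu=1}.\label{all}
\ee
Here $W_r(\mu_1,\mu_2,\mu_3)$ is an elementary function given below Eq.~(\ref{W}). With $H_n=1+\frac12+\dots+\frac1n$,
\be
\eta_j=\frac1{2j-1}+H_{2j}-\gamma+\frac{\zeta'(2j)}{\zeta(2j)} .
\ee
Thus only $t^{2n}$ and $t^{2n}\ln t$ occur at second order. The first terms are
\begin{align}
\omega_{2a}&=\frac{4(11-2\ln2)}{35\pi^2}+\Big(\frac12-\ln2\Big)t^2-\frac{\pi^2}{10}t^4\ln t+B_{24}t^4-\frac{41\pi^4}{1680}t^6\ln t+B_{26}t^6+O(t^8\ln t),\label{o2}\\
B_{24}&=\pi^2\Big[\frac3{32}-\frac{\ln2}{80}+\frac\gamma{10}-\frac{\zeta'(4)}{10\zeta(4)}\Big]\approx1.472,\qquad
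B_{26}=\pi^4\Big[\frac{229}{5376}+\frac{199\ln2}{13440}-\frac{\eta_2}{80}-\frac{\eta_3}{84}\Big]\approx0.598 .\nonumber
\end{align}
The first three coefficients agree with Ref.~\cite{CY}, but the fit there gave $B_{24}\approx1.62$. The $t^6$ terms raise the apparent value of $B_{24}$ by $0.06$ at $t=0.1$ and by $0.18$ at $t=0.2$. This is the right sign and size to explain the difference.

Equations (\ref{defs}) and (\ref{o2}) give
\be
\omega_{3c}\doteq-\frac\pi{15}\,t^4\ln t .\label{3c}
\ee

\subsection*{Reduction of the ladder and the ring}

Both bubbles are expressed by one function, analytic in the upper half plane:
\be
\psi(z)=\int_0^\infty k\,dk\,f_k\ln\frac{z+k}{z-k}=\Big\langle rz+\frac{r^2-z^2}2\ln\frac{z+r}{z-r}\Big\rangle,\qquad r=\sqrt{(1+\varepsilon)_+}.\label{psi}
\ee
Real arguments are approached from above. With $q=2P$, the angular integrals give
\begin{align}
\cL&=\frac{i\pi p}2-\frac{\psi(p+P)-\psi(p-P)}{2P},&\omega&=2(P^2+p^2-1),\\
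\cX&=\frac{\psi(s+P)-\psi(s-P)}{4P},&\omega&=4Ps .
\end{align}
We convert the frequency sums to integrals with $n_B(\omega)=1/(e^{\omega/t}-1)$. For a real polynomial $F$,
\begin{align}
\sum_QF(\cL)&=\frac{16}{\pi^3}\int_0^\infty P^2dP\int_0^\infty p\,dp\;n_B(\omega)\,\Im F(\cL),\label{IL}\\
\sum_QF(\cX)&=\frac{16}{\pi^3}\int_0^\infty P^3dP\int_0^\infty ds\,[1+2n_B(\omega)]\,\Im F(\cX).\label{IX}
\end{align}
At $t=0$ these integrands are singular on the curve $\omega=0$, and on the lines where an argument of $\psi$ equals $\pm1$. The curves meet at $(P,p)=(1,0),(0,1)$ in Eq.~(\ref{IL}), and at $(P,s)=(1,0),(0,1),(0,0)$ in Eq.~(\ref{IX}). Appendix~\ref{C} proves two rules.
\begin{enumerate}
\item[(i)] A region that contains no meeting point contributes $\doteq0$.
\item[(ii)] Near a meeting point other than $(0,0)$, count both $t$ and the distance to the point as degree one, and ignore logarithms. Then a term of degree three or more in the integrand contributes $\doteq0$.
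\end{enumerate}

\subsection*{The ring}

For $q>3$ the frequency sum leaves integrals of Fermi functions over denominators that do not vanish, apart from exponentially small tails. That range is therefore regular in $t^2$, and we remove it by a smooth cutoff $\varphi(q)$. Write
\[
F(\cX)=F(\tfrac12)+F'(\tfrac12)(\cX-\tfrac12)+\tfrac12F''(\tfrac12)(\cX-\tfrac12)^2+G(\cX).
\]

The linear term gives $\int_{\vec q}\varphi\int_{\vec k}f_{\vec k}(1-f_{\vec k+\vec q})$. This is a smooth kernel integrated against Fermi functions, so it is $\doteq0$. The sum of $\cX^2$ is the second order diagram written in the other channel. By Eq.~(\ref{o2}),
\[
\sum_Q\varphi\,\cX^2\doteq-\frac{\omega_{2a}}6\doteq\frac{\pi^2}{60}t^4\ln t .
\]

It remains to treat $G$. At $(P,s)=(1,0)$ the difference $\cX-\frac12$ has degree one, so $G$ has degree three. At $(0,1)$ the factor $P^3$ has degree three. By rule (ii), only the origin is left.

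There $\Im G(\cX)$ is smooth, even in $P$, odd in $s$, and regular in $t^2$. Insert
\[
n_B(\omega)=\int\frac{d\sigma}{2\pi i}\,\Gamma(\sigma)\zeta(\sigma)\Big(\frac t\omega\Big)^\sigma .
\]
A monomial $P^{3+2i}s^{1+2j}$ gives poles at $\sigma=4+2i$ and $\sigma=2+2j$. Below order $t^6$ the only double pole comes from $P^3s^3$, and it contributes $-(\pi/120)\,g_3\,t^4\ln t$. Here $g_3$ is the coefficient of $s^3$ in $\Im G(\cX)$ at $P=t=0$. Since $\cX=1+i\pi s/2-s^2+O(s^4)$ there,
\[
g_3=-\frac\pi2\Big[G''(1)+\frac{\pi^2}{24}G'''(1)\Big].
\]
Adding the pieces, we find
\be
\sum_Q\varphi\,F(\cX)\doteq\frac{\pi^2}{240}\Big[F''(\tfrac12)+F''(1)+\frac{\pi^2}{24}F'''(1)\Big]t^4\ln t .\label{ring}
\ee
As a check, apply this term by term to $F=\ln(1+F_0\cX)$. The last two terms in the bracket give $-A_0^2(1-\pi^2A_0/12)$, with $A_0=F_0/(1+F_0)$, which is the $s$-wave combination of Ref.~\cite{PC}. For $F=\cX^3$,
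\be
\omega_{3b}\doteq\Big(\frac{3\pi}{10}+\frac{\pi^3}{120}\Big)t^4\ln t .\label{3b}
\ee

\subsection*{The ladder}

The sum $\sum_Q\cL$ equals $4\pi^2(\int_{\vec k}f_k)^2\doteq0$. We may therefore subtract a multiple of $\cL$ from $F=\cL^n$ so that $F'(-1)=0$. At $(P,p)=(1,0)$ both $p$ and $\cL+1$ have degree one, and rule (ii) then removes this point.

Only the Cooper point $(0,1)$ remains. Near it we use $u=2Pp$ and $w=\omega/2$, for which $(p\pm P)^2-1=w\pm u$. Equation (\ref{psi}) gives
\[
\frac{\psi'(z)}z=\Big\langle\frac{2r}z-2\ln(z+r)+\ln(z^2-1-\varepsilon)\Big\rangle .
\]
Hence $\cL=p(\cL_s+\beta)$, where $\beta$ is real, smooth and of degree at least one, and
\be
\cL_s=\frac1{2u}\int_{-u}^udv\,\Big\langle\ln\frac c{-i(w+v-\varepsilon)}\Big\rangle,\qquad c=4e^{-2}.\label{Ls}
\ee
The measure is $P^2p\,dP\,dp=u^2du\,dw/16$, up to terms of higher degree. The leading integrand thus has degree two, and rule (ii) removes every correction to it. For a fixed small $\Lambda$,
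\be
\sum_Q\cL^n\doteq\frac{C_n}{2\pi^2},\qquad C_n=\int_0^\Lambda u^2K_n\,du,\qquad
K_n=\frac2\pi\int dw\,\big[n_B(2w)\,\Im\cL_s^n-(t=0)\big].\label{Cn}
\ee
Here we used that $C_1\doteq0$, which is shown in Appendix~\ref{B}.

Apart from an additive $\ln(c/u)$, the function $\cL_s$ depends only on $w/u$ and $t/u$. For $u\gg t$, therefore, $u^2K_n$ is a series in $t^2u,\ t^4/u,\dots$, with coefficients polynomial in $\ell=\ln(c/u)$. Let $\kappa_n(\ell)$ be the coefficient of $t^4/u$. Integration over $u$ gives
\[
C_n\doteq t^4c_n(\ell_t,\ell_\Lambda),\qquad \ell_t=\ln(c/t),\quad \ell_\Lambda=\ln(c/\Lambda),
\]
where $c_n$ is a polynomial. Differentiating $C_n$ with respect to $\ln\Lambda$ and to $\ln c$, we obtain
\[
\partial_{\ell_\Lambda}c_n=-\kappa_n(\ell_\Lambda),\qquad(\partial_{\ell_t}+\partial_{\ell_\Lambda})c_n=n\,c_{n-1}.
\]
It follows that $R_n\equiv\partial_{\ell_t}c_n$ does not depend on $\Lambda$, and that
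\be
R_n=n\,c_{n-1}+\kappa_n(\ell_\Lambda),\qquad \frac{dR_n}{d\ell_t}=nR_{n-1}.\label{rec}
\ee

The third order logarithms thus require only $c_2$ and $\kappa_3$. Appendix~\ref{B} gives
\begin{align}
c_1&=\frac{\pi^4}{240},&c_2&=\pi^4\Big[-\frac1{30}\Big(\ell_t+\frac{31}{12}-\eta_2\Big)+\frac{\ell_\Lambda}{24}+\frac{\ln2}{30}\Big],\label{c12}\\
\kappa_2&=-\frac{\pi^4}{24},&\kappa_3&=\pi^4\Big[-\frac{\ell+1}8-\frac{\ln2}{10}+\frac{11\pi^2}{1440}\Big].\label{kap}
\end{align}
With $L=\ln(1/t)$ and $b$ as in Eq.~(\ref{b}), we find
\be
R_2=-\frac{\pi^4}{30},\qquad R_3=-\frac{\pi^4}{10}(L+b).
\ee
The cutoff has cancelled. The value of $R_2$ follows both from $2c_1+\kappa_2$ and from $\partial_{\ell_t}c_2$. It also reproduces the coefficient $-\pi^2/10$ in Eq.~(\ref{o2}), which was derived by a different method. Integrating $R_3$,
\be
\omega_{3a}\doteq-\frac\pi5\,t^4\ln^2t+\frac{2\pi}5\,b\,t^4\ln t .\label{3a}
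\ee
Equations (\ref{3c}), (\ref{3b}) and (\ref{3a}) establish Eq.~(\ref{main}).

The recursion (\ref{rec}) also gives, for every $n\ge4$,
\[
R_n=-\frac{\pi^4}{60}\,n(n-1)(L+b)^{n-2}+O(L^{n-4}).
\]
The logarithms that the ladders contribute to the braces of Eq.~(\ref{Om}) therefore sum to
\be
\frac{\pi^2}{10}(N_c-1)\,x^2t^4\,\frac{L+b}{1+\frac{2x}\pi(L+b)} .\label{ladder}
\ee
This formula is exact for the terms $x^nL^{n-1}$ ($n\ge2$) and $x^nL^{n-2}$ ($n\ge3$) of the ladder series.

\section{Discussions}

The third order logarithmic terms, divided by the second order one, are
\be
\frac{2x}\pi\big(\ln t+4.021-1.578\,N_c\big).\label{ratio}
\ee
For $x=t=0.1$ this ratio is $-0.09$, $-0.49$ and $-0.90$ at $N_c=2$, $6$ and $10$. For Yb and Sr with all spin states occupied, the second order coefficient is therefore inadequate even at this weak coupling. In the last case higher orders will be needed as well.

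Cheng and Yip suggested extrapolating the data to $N_c=1$ in order to remove the Hartree terms. Equation (\ref{ratio}) gives a further reason to do so. At $N_c=1$ it becomes $(2x/\pi)\ln(t/0.087)$, which is small in their fitting window.

The density offers a cleaner test. The $N_c$ dependent bracket of Eq.~(\ref{main}) drops out of its logarithmic term, whose relative correction is $8x/\pi$ for every $N_c$. This correction measures the coefficient of $t^4\ln^2t$ directly. The density and the specific heat are given in Appendix~\ref{D}.

For $a>0$, the sum (\ref{ladder}) saturates when $xL\gtrsim1$, as one expects from the Cooper renormalization of backscattering \cite{AE,CM}. It is a statement about the ladders only, since we have not analyzed the other diagrams beyond third order except for the rings. We have also not evaluated the non-logarithmic coefficients of $\tilde\omega_3$.

\appendix

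\section{Second order term}\label{A}

The expression for $\omega_{2a}$ in Ref.~\cite{CY} can be written as the principal value
\be
\omega_{2a}=192\pi^4\int_{\vec k_1}\int_{\vec k_2}\int_{\vec k_3}\frac{f_{k_1}f_{k_2}f_{k_3}}{Y},\qquad Y=(\vec k_1-\vec k_3)\cdot(\vec k_2-\vec k_3).
\ee
Replace $f_{k_i}$ by $\theta(\mu_i-k_i^2)$ and take the Laplace transform in each $\mu_i$. The steps become $e^{-y_ik_i^2}/y_i$. Using $1/Y=\Im\int_0^\infty ds\,e^{isY}$, the integral of the Gaussians over $d^9k$ is
\[
\Im\int_0^\infty\frac{\pi^{9/2}\,ds}{[y_1y_2y_3-isy_1y_2+s^2(y_1+y_2+y_3)/4]^{3/2}}
=\frac{2\pi^{9/2}}{\sqrt{y_1y_2y_3}\,(y_1+y_3)(y_2+y_3)} .
\]
This is the summand of the fugacity series of Lee and Yang \cite{LY}. Inverting the transform gives $\omega_{2a}=(6/\pi^2)\av W$, where $\mu_i=1+\varepsilon_i$ with independent $\varepsilon_i$, and
\be
W=\int_0^\infty\!\!\int_0^\infty dv\,dv'\sqrt{(\mu_1-v)_+(\mu_2-v')_+(\mu_3-v-v')_+}\;.\label{Wint}
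\ee

Put $\mu_4=\mu_1+\mu_2-\mu_3$, $r_i=\sqrt{\mu_i}$ and $d_i=\mu_i-\mu_3$. When all four $\mu_i$ are positive,
\begin{align}
W={}&\frac2{105}r_4^7\,l_4-r_2h(\mu_2,d_1)\,l_1-r_1h(\mu_1,d_2)\,l_2\nonumber\\
&+\frac{r_1r_2r_3}{210}\big[22\mu_1\mu_2+11\mu_3(\mu_1+\mu_2)+8\mu_3^2-4\mu_1^2-4\mu_2^2\big],\label{W}
\end{align}
where
\[
l_{1,2}=\ln\frac{(r_{1,2}+r_3)^2}{|d_{1,2}|},\qquad l_4=\ln\frac{(r_1r_2+r_3r_4)^2}{|d_1d_2|},\qquad
h(\mu,d)=\frac{2\mu^3}{105}+\frac{\mu^2d}{15}+\frac{\mu d^2}{12}.
\]
The function $W_r$ is Eq.~(\ref{W}) with the denominators inside $l_1,l_2,l_4$ deleted. It is analytic near $\mu_i=1$. Equation (\ref{W}) extends Kanno's formula \cite{Kanno} from two Fermi momenta to three.

To prove Eq.~(\ref{W}), let $A=\partial_1+\partial_3$. From Eq.~(\ref{Wint}),
\be
AW=r_1\big[\tfrac14(\mu_2+\mu_3)r_2r_3-\tfrac18d_2^2\,l_2\big].\label{AW}
\ee
The right side of Eq.~(\ref{W}) obeys the same equation, as one checks with
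\[
Al_1=\frac1{r_1r_3},\qquad Al_2=\frac{r_2}{r_3d_2},\qquad Al_4=\frac{r_2r_4}{r_1r_3d_2},\qquad A[r_1h(\mu_1,d_2)]=\frac{r_1d_2^2}8 .
\]
Both expressions vanish when $\mu_1$ or $\mu_3$ reaches zero along the flow of $A$, so they are equal.

Since $r_2h(\mu_2,d_1)$ is the quadratic Taylor polynomial of $\frac2{105}(\mu_2+d_1)^{7/2}$,
\be
W-W_r=-\frac14\ln|d_1|\sum_{m\ge3}\frac{d_1^m}{m!}\,\partial_2^{m-3}\sqrt{\mu_2}+(1\leftrightarrow2).
\ee
The difference $D=\varepsilon_1-\varepsilon_3$ is independent of $\varepsilon_2$ and has the even density $\partial_D^2[Dn_B(D)]$. Hence
\be
\av{|D|^\sigma}=2(\sigma-1)\Gamma(\sigma+1)\zeta(\sigma)\,t^\sigma,\qquad
\av{D^{2j}\ln|D|}=\av{D^{2j}}(\ln t+\eta_j).\label{mom}
\ee
Values $|\varepsilon_i|>1/4$ have exponentially small weight. For the other values, Taylor's theorem with remainder gives Eq.~(\ref{all}).

To evaluate the $W_r$ term, let $B=\partial_2+\partial_3$ and $S=\partial_1+\partial_2+\partial_3$, so that the operator is $\hat s(S-A)\,\hat s(S-B)\,\hat s(A+B-S)$. On the diagonal $\mu_i=\mu$, the operator $S$ is $d/d\mu$ and $W_r=\frac2{105}(11-2\ln2)\mu^{7/2}$. With $m=\ln(2\sqrt\mu)$, Eq.~(\ref{AW}) gives there, for $n=1,\dots,6$,
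\[
\mu^{n-7/2}A^nW_r=\frac12,\quad\frac34,\quad\frac5{12}-\frac m2,\quad-\frac{15}{32}-\frac{3m}4,\quad-\frac9{80}+\frac{3m}4,\quad\frac58-\frac{15m}8 .
\]
We also have $ABW_r=r_1r_2r_3$. Acting on this product, $A$, $AB$ and $A^2B^2$ give $\mu^{1/2}$, $\frac12\mu^{-1/2}$ and $-\frac12\mu^{-5/2}$, while $A^n$ and $A^nB$ give zero for $n\ge2$. Using the symmetry $A\leftrightarrow B$, the coefficients of $(\pi t)^2$, $(\pi t)^4$ and $(\pi t)^6$ are
\begin{align*}
&\tfrac16[3S^2-8SA+4A^2+2AB]\,W_r=\tfrac16\big(\tfrac12-\ln2\big),\\
&\tfrac1{360}[51S^4-272S^3A+328S^2A^2-192SA^3+48A^4\\
&\qquad+AB(244S^2-368SA+72AB)]\,W_r=\tfrac1{360}\big(\tfrac{161}8-\tfrac34\ln2\big),\\
&\tfrac1{15120}[457S^6-3656S^5A+7012S^4A^2-7744S^3A^3+5136S^2A^4-1920SA^5+320A^6\\
&\qquad+AB(5634S^4-16432S^3A+8824S^2AB+1152A^2B^2)]\,W_r=\tfrac1{15120}\big(\tfrac{3435}{32}+\tfrac{597}{16}\ln2\big).
\end{align*}
These values give Eq.~(\ref{o2}).

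\section{Cooper region}\label{B}

{\it The coefficients $\kappa_n$.} Rotating the contour turns $K_n$ into the Matsubara sum of $F=\cL_s^n$ at $w=i\pi t|m|$, minus its $t=0$ value. Put $w=iuy$ and $\tau=\pi t/u$. Then
\[
\cL_s\sim\Big(1-\frac{\tau^2}6\partial_y^2+\frac{7\tau^4}{360}\partial_y^4-\dots\Big)\cL_0,\qquad
\cL_0=\ell+1-\tfrac12\ln(1+y^2)-y\,{\rm arccot}\,y,
\]
with $\cL_0'=-{\rm arccot}\,y$ and $\cL_0''=1/(1+y^2)$. The Euler-Maclaurin formula reads
\[
t\sum_mF\sim\frac{2u}\pi\Big[\int_0^\infty F\,dy-\frac{\tau^2}{12}\partial_yF\big|_0+\frac{\tau^4}{720}\partial_y^3F\big|_0-\dots\Big].
\]
We collect the terms in $\tau^4$ and integrate twice by parts. Primes on $F$ denote derivatives with respect to its argument, evaluated at $\cL_0$:
\begin{align}
\frac{\kappa_n}{2\pi^3}&=\int_0^\infty dy\Big[\frac7{360}F'\cL_0''''+\frac1{72}F''\cL_0''^2\Big]+\Big[\frac1{72}\partial_y(F'\cL_0'')+\frac1{720}\partial_y^3F\Big]_{y=0}\nonumber\\
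&=\int_0^\infty dy\Big[\frac1{30}F''\cL_0''^2+\frac7{360}F'''\cL_0'^2\cL_0''\Big]-\Big[\frac{3\pi}{160}F''+\frac{\pi^3}{5760}F'''\Big]_{y=0}.
\end{align}
The substitution $y=\tan\vartheta$ gives
\[
\int_0^\infty\cL_0''^2dy=\frac\pi4,\qquad\int_0^\infty\cL_0\cL_0''^2dy=\frac\pi4(\ell+1-\ln2),\qquad\int_0^\infty\cL_0'^2\cL_0''dy=\frac{\pi^3}{24},
\]
and Eq.~(\ref{kap}) follows.

{\it The constant $c_1$.} With $f(\xi)=1/(e^{\xi/t}+1)$, Eq.~(\ref{Ls}) gives
\be
\frac2\pi n_B(2w)\,\Im\cL_s=\frac1{2u}\int_{-u}^udv\,f(w+v)f(w-v).\label{ff}
\ee
Hence $K_1=-u^{-1}\int_0^u2v\,n_B(2v)\,dv$. Up to exponentially small terms, $C_1$ is a multiple of $t^2\Lambda^2$ plus
\[
\int_0^\infty v^3n_B(2v)\,dv=\frac{\pi^4t^4}{240}.
\]

{\it The polynomial $c_2$.} Define
\[
E_n(z)=\frac{z^n}{n!}\Big(\ln\frac c{|z|}+H_n\Big),\qquad H_0=0,
\]
so that $E_n'=E_{n-1}$. In $\Im\cL_s^2=2\,{\rm Re}\,\cL_s\,\Im\cL_s$, write the Fermi functions of Eq.~(\ref{ff}) as steps with thresholds $\varepsilon_1,\varepsilon_2$, and use $\varepsilon_3$ in ${\rm Re}\,\cL_s$. The $w$ integral then ends at $\min(\varepsilon_1-v,\varepsilon_2+v)$. Its lower end cancels against the $t=0$ subtraction, and the two branches of the minimum contribute equally.

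Let $D=\varepsilon_1-\varepsilon_3$, $\Delta=(\varepsilon_1-\varepsilon_2)/2$ and $X=D-\Delta$. Omitting the $t=0$ term,
\[
u^2K_2=\Big\langle\int_{-u}^udv\,\theta(v-\Delta)\int_{-u}^udv'\,E_1(D-v+v')\Big\rangle .
\]
The double integral equals
\[
\begin{cases}
E_3(X+u)-E_3(X-u)-E_3(D)+E_3(D-2u),&u>|\Delta|,\\
E_3(D+2u)-2E_3(D)+E_3(D-2u),&u<-\Delta,\\
0,&u<\Delta.
\end{cases}
\]
We integrate over $u$ and use $\av{E_3(D)}=0$. Up to exponentially small terms,
\begin{align*}
C_2={}&\big\langle E_4(X+\Lambda)+E_4(X-\Lambda)-\tfrac12E_4(D-2\Lambda)\big\rangle\\
&+\big\langle-E_4(D)-\tfrac12E_4(D-2\Delta)+\Delta E_3(D)\big\rangle .
\end{align*}

The $t^4$ term of the first line is $\av{X^4}\ell_\Lambda/12-\av{D^4}(\ell_\Lambda-\ln2)/48$, where $\av{X^4}=9\pi^4t^4/10$ and $\av{D^4}=8\pi^4t^4/5$.

In the second line, $D-2\Delta=\varepsilon_2-\varepsilon_3$ has the same distribution as $D$. The symmetry $\varepsilon_1\leftrightarrow\varepsilon_3$ gives
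\[
\av{\Delta E_3(D)}=\tfrac14\av{DE_3(D)}=\av{E_4(D)}-\tfrac1{96}\av{D^4}.
\]
The second line is thus $-\frac12\av{E_4(D)}-\pi^4t^4/60$. Finally, Eq.~(\ref{mom}) gives $\av{E_4(D)}=\frac{\pi^4t^4}{15}(\ell_t+\frac{25}{12}-\eta_2)$, and we obtain Eq.~(\ref{c12}).

\section{Regular regions}\label{C}

Let $z$ be bounded and in the closed upper half plane, and put $\xi=z^2-1$. Taylor's theorem in $\varepsilon$, applied to Eq.~(\ref{psi}), gives for $|\xi|\ge t$ and any $J\ge1$
\be
\psi(z)=\sum_{j<J}t^{2j}\psi_j(z)+O\big(t^{2J}|\xi|^{1-2J}\big).\label{est}
\ee
This estimate may be differentiated, and $\psi$ is bounded for $|\xi|<t$. The regions of large $p$ or $P$ in Eq.~(\ref{IL}), and of large $s$ at bounded $P$ in Eq.~(\ref{IX}), are exponentially suppressed.

{\it Rule (i).} By a smooth partition of unity we may assume that only one singular curve is present. In Eq.~(\ref{IX}) we choose the partition even in $P$ and in $s$.

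Suppose first that the curve is $\omega=0$. Then Eq.~(\ref{est}) applies to both $\psi$'s, and the coefficient of $n_B$ is smooth and vanishes at $\omega=0$. In Eq.~(\ref{IL}), the thermal part $n_B+\theta(-\omega)$ is odd in $\omega$. In Eq.~(\ref{IX}), the coefficient of $n_B$ is odd across each edge. In both cases only the integrals $\int_0^\infty\omega^{2j-1}n_B\,d\omega\propto t^{2j}$ occur.

Suppose next that one argument of $\psi$ passes through $\pm1$. Then $n_B$ is constant up to exponentially small terms, and the other $\psi$ is regular. We need integrals $\int dv\,g(v)\psi(v)^k$, with $g$ smooth and of compact support. After $K$ integrations by parts they become
\[
(-1)^K\int dv\,g^{(K)}(v)\int_i^vdz\,\frac{(v-z)^{K-1}}{(K-1)!}\,\psi(z)^k .
\]
Choose a path that reaches $v$ vertically, so that $|v-z|\le|z\mp1|$ on its last part. For $K>2J$ we may then insert Eq.~(\ref{est}), with a total error $O(t^{2J})$. Only even powers of $t$ result.

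Both arguments work at a fixed value of a coordinate along the curve. They therefore allow the sharp boundary $u=\Lambda$ in Eq.~(\ref{Cn}).

{\it Rule (ii).} The singular part of $\psi$ is $\frac12\av{(\xi-\varepsilon)\ln(\xi-\varepsilon)}$. It is homogeneous of degree one in $(\xi,t)$, up to $\xi$ times the logarithm of the scale. Divide the neighborhood of the meeting point into smooth dyadic shells of radius $\rho\ge t$ and a core of radius $t$.

After rescaling a shell to unit size, the singular curves are well separated and the temperature is $t/\rho$. Rule (i) thus applies uniformly. For an integrand of degree three, the shell contributes
\[
\rho^5\big[a_0+a_2(t/\rho)^2+a_4(t/\rho)^4+O\big((t/\rho)^6\big)\big],
\]
where the $a_j$ do not depend on $t$, and all bounds hold up to powers of $|\ln\rho|$. The three explicit sums converge when they are extended to $\rho\to0$. The error of this extension, the sum of the remainders, and the core are each $O(t^{5-\delta})$. Terms of higher degree are smaller still.

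All of these estimates are unchanged when $t\partial_t$ is applied.

\section{Density and specific heat}\label{D}

The terms of order $x^2$ and $x^3$ in $\Omega$ carry the prefactors $\mu^{7/2}$ and $\mu^4$. To third order, $n=-V^{-1}\partial\Omega/\partial\mu$ is therefore
\be
\frac{n}{N_ck_\mu^3/6\pi^2}\doteq-\frac{\pi^2}{20}(N_c-1)\,x^2\Big(1+\frac{8x}\pi\Big)\,t^4\ln t .
\ee

At fixed density, put $x_F=k_Fa$ and $t_F=T/T_F$. The shift $\mu=T_F[1+4(N_c-1)x_F/3\pi+\dots]$ cancels the contribution of $\omega_{3c}$ to the free energy. Two temperature derivatives then give the logarithmic terms of the specific heat per particle:
\be
\frac{\delta C_V}{N_{\rm tot}}=\frac{6\pi^2}5(N_c-1)\,x_F^2\,t_F^3\ln t_F
\left\{1+\frac{2x_F}\pi\Big[\ln t_F+\frac76-2b-(N_c-3)\Big(\frac32+\frac{\pi^2}{24}\Big)\Big]\right\}.
\ee

\end{document}
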